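\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NWA}{\mathbb{A}}
\newcommand{\LimAvg}{\textsc{LimAvg}}
\newcommand{\LimSupAvg}{\textsc{LimSupAvg}}
\newcommand{\Sum}{\textsc{Sum}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\NL}{\textsc{NLogSpace}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\Par}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\Soft}[1]{\smallskip\noindent\emph{#1.}}

\title{Nested Weighted Limit-Average Automata of Unbounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

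\begin{abstract}
In a nested weighted automaton, a master automaton reads an infinite word and starts slave automata, each of which returns a sum of weights. We consider the limit average of the returned values. Chatterjee, Henzinger and Otop proved that emptiness is $\PSPACE$-complete when the width, that is, the number of simultaneously active slaves, has a bound given in unary. Without such a bound decidability was open, and for non-negative weights the best upper bound was $\EXPSPACE$. We show that emptiness is $\PSPACE$-complete with no restriction on the width or on the signs of the weights. The optimal value is attained, is rational if finite, and can be computed in polynomial space. We also settle the variant in which the average is a limit superior rather than a limit inferior. It is $\PSPACE$-complete when all weights have the same sign, and undecidable for mixed signs, even for deterministic automata of constant width.
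\end{abstract}

\section{Introduction}

\noindent\emph{Quantitative specifications.}
Weighted automata on infinite words assign numbers to the behaviors of a system, for instance the long-run frequency of an event~\cite{CDH}. A limit-average automaton has bounded range, so it cannot measure a quantity such as the average response time.

\Soft{Nested weighted automata}
Nested weighted automata (NWA) were introduced in~\cite{nested} to express such quantities. At each position a master automaton may start a slave automaton, which reads a finite part of the remaining input and returns a value. The master aggregates these values. The \emph{width} is the largest number of slaves that can be active together. It is unbounded already for the average response time, since any number of requests may be pending.

\Soft{The decision question}
The emptiness problem asks whether some word has value at most a given threshold. We study masters that take the limit inferior ($\LimAvg$) or the limit superior ($\LimSupAvg$) of the partial averages. Slaves sum weights that are arbitrary ($\Sum$), non-negative ($\Sum^+$) or non-positive ($\Sum^-$).

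\Soft{The remaining gap}
The main theorem of Chatterjee, Henzinger and Otop~\cite{width} concerns $(\LimAvg;\Sum)$-automata of width $k$. Emptiness is $\PSPACE$-complete if $k$ is given in unary. For constant $k$ it is in polynomial time, and it is $\NL$-complete for unary weights. Decidability for unbounded width is left open there. For $\Sum^+$ the problem is known to be $\PSPACE$-hard and in $\EXPSPACE$~\cite{nested,bidir}. The recent account in~\cite{quak} still lists $\EXPSPACE$ for weights of one sign, except for one case that it lists as open. That paper maximizes over runs, and its open case $(\textsc{LimInfAvg},\Sum^+)$ is $(\LimSupAvg;\Sum^-)$ in our convention.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $\Sum^+$ & $\Sum^-$ & $\Sum$\\
\hline
$\LimAvg$ & in $\EXPSPACE$ & in $\EXPSPACE$ & open\\
 & \textbf{PSpace-complete} & \textbf{PSpace-complete} & \textbf{PSpace-complete}\\
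\hline
$\LimSupAvg$ & in $\EXPSPACE$ & open & open\\
 & \textbf{PSpace-complete} & \textbf{PSpace-complete} & \textbf{undecidable}\\
\hline
\end{tabular}
\caption{Emptiness for NWA of unrestricted width. Each cell gives the previous upper bound and, in bold, the result of this paper.}
\label{tab}
\end{table}

\Soft{Our contributions}
We determine all six entries of Table~\ref{tab}.
\begin{enumerate}
\item \emph{Unbounded width.} Emptiness for non-deterministic $(\LimAvg;\Sum)$-automata is $\PSPACE$-complete, and the optimal value is computable in polynomial space (Theorem~\ref{th:main}).
\item \emph{Few slave states.} If the number of slave states is constant, the problem is $\NL$-complete for unary numbers, whatever the width. For binary numbers it is $\PSPACE$-hard with six slave states. So the polynomial-time bound of~\cite{width} for constant width, which we do not reprove, has no analogue here unless $\textsc{PTime}=\PSPACE$.
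\item \emph{Limit superior.} For $\LimSupAvg$, the definition used in~\cite{nested}, emptiness is $\PSPACE$-complete for weights of one sign. For mixed signs it is undecidable, even for constant width (Theorem~\ref{th:sup}).
\end{enumerate}

\Soft{Technical contributions}
Cut a run at some position. The past and the future interact through a scalar product $xy$, where $x$ counts the active slaves and $y$ lists the weights they have yet to collect. Both vectors are unbounded, and large terms of the product may cancel. We show that, unless the optimal value is $-\infty$, at the cuts of a shortest witness $x$ and $y$ are orthogonal up to exponentially bounded corrections. These corrections and one linear subspace then describe the cut well enough for a cut-and-paste argument. This yields witnesses of exponential length.

\Soft{Related works}
Configurations ordered by the age of the slaves come from~\cite{width}. Our condition for the value $-\infty$ extends condition~(*) of that paper by taking multiplicities into account. Scalar products of counter effects and cost coefficients of cycles appear in~\cite{vass}, for average costs in integer vector addition systems. There the counters are never merged or discarded, and the method is quadratic programming. Checking a counter machine by slaves of opposite signs follows the undecidability proof for $(\textsc{Sup};\Sum)$-automata in~\cite{nested}. For averages, the checks must also tolerate errors. Our nested pumping for $\Sum^-$ is in the spirit of limitedness arguments for distance automata~\cite{Has}.

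\section{Preliminaries}

\subsection{Words and automata}

Automata are finite and may be non-deterministic. A finite run accepts if it ends in an accepting state. An infinite run accepts if it visits accepting states infinitely often. A \emph{weighted automaton} has an integer weight on every transition.

\Par{Value functions}
The $\Sum$ value of a finite run is the sum of its weights. The $\Sum^+$ value is the sum of their absolute values, and $\Sum^-$ is its negation. We treat these two as $\Sum$ with all weights non-negative or all weights non-positive. For an infinite sequence $\nu_1\nu_2\cdots$, the functions $\LimAvg$ and $\LimSupAvg$ are the limit inferior and the limit superior of the \emph{partial averages} $(\nu_1+\dots+\nu_n)/n$.

\subsection{Nested weighted automata}

We use the model of~\cite{nested,width}. An NWA $\NWA$ consists of a \emph{master} automaton on infinite words and finitely many weighted \emph{slave} automata on finite words. Every master transition names a slave.

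\Par{Runs and values}
A run on an infinite word consists of a run of the master and, for each position $i$, a finite run of the slave named by the $i$-th transition. This slave run reads a factor of the word that starts at position $i$. If the factor is empty, the call is \emph{silent}. Otherwise we call the slave run a \emph{token}. The run of $\NWA$ is accepting if all its component runs accept and there are infinitely many tokens.

In a $(\LimAvg;\Sum)$-automaton, the value of an accepting run is $\LimAvg$ of the $\Sum$ values of its tokens, listed in order of invocation. The other combinations are defined in the same way. The value of a word is the infimum over its accepting runs, and is $\infty$ if there are none. We write $\val(\NWA)$ for the infimum over all words.

An NWA is \emph{deterministic} if its master and slaves are deterministic and the slave languages are prefix-free. It has \emph{width} $k$ if, in every run, each position is read by at most $k$ tokens.

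\Par{Decision problem}
Given $\NWA$ and $\lambda\in\mathbb{Q}$, the \emph{emptiness problem} asks whether some word has value at most $\lambda$.

\Par{Notation}
Let $|\NWA|$ be the number of states and transitions of $\NWA$. Let $s\ge1$ be the total number of slave states, and let the integer $W\ge1$ bound the absolute values of the weights. \emph{Time} $t$ is the moment after $t$ letters. A token is \emph{alive} at time $t$ if it reads both positions $t$ and $t+1$. We write $n(t)$ for the number of tokens invoked by time $t$, and $P(t)$ for the sum of their final values. The partial averages are the numbers $P(t)/n(t)$.

\section{Examples}

\begin{example}[Batched service]
Consider words in $(r^+g)^\omega$. Each request $r$ starts a token that returns the distance to the next grant $g$. Each grant starts a token that returns a set-up cost $K$. The word $(r^jg)^\omega$ has value $j/2+K/(j+1)$. The best batch size is about $\sqrt{2K}$, which is exponential in the bit length of $K$.

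Now let requests return $0$ and let $K=1$. The optimal value $0$ is attained by $rg\,r^2g\,r^3g\cdots$. It is not attained by any run with a bounded number of active slaves.
\end{example}

\begin{example}[Overlapping rewards]\label{ex:overlap}
Consider words $\#a^{\ell_1}\#a^{\ell_2}\cdots$. Each $a$ starts a token of value $0$, and the $i$-th $\#$ starts a token of value $-(\ell_i+\ell_{i+1})$. Every periodic word has value at least $-2$. If the $\ell_i$ grow fast enough, however, the partial averages tend to $-\infty$, since the reward for the next block is always counted in advance. Thus periodic words need not approximate the optimum, even for $\LimSupAvg$ and weights of one sign.
\end{example}

\section{Our Results}\label{s:results}

In this section $\NWA$ is a non-deterministic $(\LimAvg;\Sum)$-automaton. We first replace its runs by paths in a finite graph. Let $k=2s$. If $\NWA$ is known to have a smaller width, $k\ge1$ may be that width instead.

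\Par{Configurations}
A \emph{configuration} is a tuple $v=(q;q_1,\dots,q_d)$, where $q$ is a master state, the $q_i$ are slave states, and $d=d(v)\le k$. The entry $q_i$ is the common state of a non-empty \emph{class} of alive tokens that move together from now on. Different classes may have the same state. The graph $G$ has the configurations as nodes. An edge leaving $v$ consists of:
\begin{enumerate}
\item a letter, and transitions on this letter from $q$ and from each $q_i$;
\item either a silent call, if the called slave has an accepting initial state, or the first transition of a new token on this letter, in which case the token forms class $d+1$;
\item a partial map $\varphi$ from these classes onto the classes of the target configuration.
\end{enumerate}
The target carries the new master state. If $\varphi(i)$ is defined, class $i$ must enter the state of the target class $\varphi(i)$. Otherwise it must enter an accepting state, and its tokens terminate. Target classes are numbered in the order of their least preimages. Hence classes are always ordered by their oldest tokens.

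A node is \emph{accepting} if its master state is, and \emph{initial} if its master state is initial and $d=0$. An infinite path from an initial node is \emph{accepting} if it visits accepting nodes infinitely often, invokes infinitely many tokens, and terminates every token.

\begin{lemma}\label{l:paths}
Every accepting path describes an accepting run. Conversely, for every accepting run there is an accepting path on the same word that invokes tokens at the same positions and gives no token a larger value.
\end{lemma}
\begin{proof}
The first claim is immediate. If $\NWA$ has width $k$, the second follows by keeping each token in its own class.

Let $k=2s$. Choose times $0=t_0<t_1<\cdots$ such that all tokens invoked by time $t_j$ terminate by time $t_{j+1}$. The tokens invoked in $(t_{j-1},t_j]$ form generation $j$. For this generation, consider the pairs of a time and a slave state from which the slave can accept by time $t_{j+1}$. By backward induction, fix for each such pair a decision, either to stop or to take a particular transition, that minimizes the remaining weight subject to this deadline.

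Let every token keep its first transition and then follow the decisions of its generation. No value increases. Tokens of one generation that meet in a state move together afterwards, so we put them in one class. At most two generations are alive at any time, and hence there are at most $2s$ classes.
\end{proof}

The lemma compares runs token by token, so it also applies to $\LimSupAvg$.

\Par{Proof overview}
The proof has four steps.
\begin{enumerate}
\item We define a least ratio $\mu$ over closed paths, and a stability condition. Failure of the condition gives the value $-\infty$. Otherwise the optimal value is such a ratio (Lemma~\ref{l:value}).
\item We show that the relevant cuts of closed paths fall into exponentially many types, and that cuts of the same type can be spliced (Lemma~\ref{l:splice}).
\item We deduce that $\mu<\lambda$ has a witness of exponential length (Lemma~\ref{l:short}).
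\item We deduce that $\mu$ has an exponentially bounded denominator (Lemma~\ref{l:rational}). This reduces $\mu\le\lambda$ to a strict inequality.
\end{enumerate}

\Par{Summaries}
The \emph{summary} of a finite path $w$ in $G$ consists of the following data, padded with zeros to dimension $k$:
\begin{itemize}
\item the $0/1$ matrix $M_w$, where $M_w[i,j]=1$ iff class $i$ at the start of $w$ is contained in class $j$ at its end;
\item the column $c_w$, where $c_w[i]$ is the weight that one token of class $i$ collects during $w$;
\item the row $u_w$, where $u_w[j]$ counts the tokens invoked in $w$ that are in class $j$ at its end;
\item the number $n_w$ of tokens invoked in $w$, and the total weight $f_w$ that they collect during $w$.
\end{itemize}
Summaries compose by $n_{\alpha\beta}=n_\alpha+n_\beta$ and
\begin{equation}\label{e:comp}
M_{\alpha\beta}=M_\alpha M_\beta,\quad
c_{\alpha\beta}=c_\alpha+M_\alpha c_\beta,\quad
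u_{\alpha\beta}=u_\alpha M_\beta+u_\beta,\quad
f_{\alpha\beta}=f_\alpha+u_\alpha c_\beta+f_\beta .
\end{equation}
We have $\|u_w\|_1\le|w|$, $\|c_w\|_\infty\le|w|W$ and $|f_w|\le|w|^2W$. Each row of $M_w$ contains at most one $1$. Thus the number of pairs of a node and such a matrix is at most
\[ D=|\NWA|^{k+1}(k+1)^k . \]

\begin{definition}
An \emph{anchor} is a pair $(o,\zeta)$, where $o$ is a node reachable from an initial node and $\zeta$ is a closed path at $o$. We require that $\zeta$ visits an accepting node, and that $|\zeta|\le5D$, $n_\zeta\ge1$ and $M_\zeta=0$.
\end{definition}

If an accepting path visits $o$ infinitely often, then there is an anchor at $o$. Indeed, some segment from $o$ to $o$ has matrix $0$. If two of its prefixes have the same last node and the same matrix, delete the part between them. This preserves the matrix, and repeating it gives length less than $D$. Then append two closed paths of length at most $2D$, one through an accepting node and one that invokes a token.

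\Par{Tours}
Fix an anchor. From now on, finite paths lie in the strongly connected component of $o$. A \emph{tour} is a closed path $w$ at $o$, possibly empty, and its \emph{block} is $\zeta w\zeta$. Put
\[
F(w)=f_{\zeta w\zeta}+u_\zeta c_\zeta,\qquad N(w)=n_{\zeta w\zeta},\qquad \mu=\inf_w \frac{F(w)}{N(w)} .
\]
In any concatenation of blocks, the tokens of one block terminate by the end of the first $\zeta$ of the next. Since $u_{\zeta w\zeta}=u_\zeta$, their values sum to $F(w)$. In particular, $F(w\zeta\zeta w')=F(w)+F(w')$, and the same holds for $N$. For real $\lambda$ let $F_\lambda=F-\lambda N$.

A \emph{head} at $v$ is a path from $o$ to $v$, and a \emph{tail} at $v$ is a path from $v$ to $o$. A \emph{cut} of a tour is a factorization $\alpha\gamma$ into a head and a tail. Put $x_\alpha=u_{\zeta\alpha}$ and $y_\gamma=c_{\gamma\zeta}$. By~\eqref{e:comp},
\begin{equation}\label{e:cut}
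F_\lambda(\alpha\gamma)=L(\alpha)+x_\alpha y_\gamma+R(\gamma),
\end{equation}
where $L(\alpha)=f_{\zeta\alpha}-\lambda n_{\zeta\alpha}$ and $R(\gamma)=f_{\gamma\zeta}+u_\zeta c_\zeta-\lambda n_{\gamma\zeta}$.

The next two sets record how short cycles change $x$ and $y$:
\begin{align*}
I_v&=\{\,u_\beta M_\tau : \beta\text{ is closed},\ \beta\tau\text{ ends in }v,\ |\beta\tau|\le D,\ M_{\beta\tau}=M_\tau\,\},\\
J_v&=\{\,M_\sigma c_\delta : \delta\text{ is closed},\ \sigma\delta\text{ starts in }v,\ |\sigma\delta|\le D,\ M_{\sigma\delta}=M_\sigma\,\}.
\end{align*}
Note that $I_v\subseteq\{0,\dots,D\}^k$.

\begin{lemma}\label{l:skeleton}
\begin{enumerate}
\item[(1)] For every head $\alpha$ at $v$ there is a head $\alpha'$ at $v$ with $|\alpha'|<D$ such that $x_\alpha-x_{\alpha'}$ is a sum of zero or more vectors from $I_v$. For every tail $\gamma$ at $v$ there is a tail $\gamma'$ at $v$ with $|\gamma'|<D$ such that $y_\gamma-y_{\gamma'}$ is such a sum of vectors from $J_v$.
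\item[(2)] For $\va\in I_v$ and $\vb\in J_v$ there are heads $\alpha_j$ and tails $\gamma_j$ at $v$ $(j\ge0)$, of length $O(j+1)$, with $x_{\alpha_j}=x_{\alpha_0}+j\va$ and $y_{\gamma_j}=y_{\gamma_0}+j\vb$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{e:comp}, for closed paths $\beta$ and $\delta$ we have
\begin{align*}
x_{\sigma\beta^j\tau}&=x_{\sigma\tau}+j\,u_\beta M_\tau &&\text{if } M_{\beta\tau}=M_\tau,\\
y_{\sigma\delta^j\tau}&=y_{\sigma\tau}+j\,M_\sigma c_\delta &&\text{if } M_{\sigma\delta}=M_\sigma .
\end{align*}
This gives (2). If $|\alpha|\ge D$, then two of the $D+1$ shortest suffixes of $\alpha$ have the same first node and the same matrix. So $\alpha=\sigma\beta\tau$ with $\beta$ closed and non-empty, $|\beta\tau|\le D$ and $M_{\beta\tau}=M_\tau$. Delete $\beta$ and repeat. For tails, use prefixes in the same way.
\end{proof}

We fix such paths $\alpha'$ and $\gamma'$ for all heads and tails, and call them \emph{skeletons}.

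\Par{Condition for finite infimum}
The anchor is \emph{stable} if $x_\alpha\vb\ge0$ for all $v$, all heads $\alpha$ at $v$ and all $\vb\in J_v$. It is \emph{weakly stable} if $\va\vb\ge0$ for all $v$, all $\va\in I_v$ and all $\vb\in J_v$. By Lemma~\ref{l:skeleton}(2), a stable anchor is weakly stable. Together with Lemma~\ref{l:skeleton}(1), this shows that the anchor is unstable iff
\begin{equation}\label{e:unstable}
\text{for some $v$ and $\vb\in J_v$: \ $\va\vb<0$ for some $\va\in I_v$, \ or \ $x_\alpha\vb<0$ for some head $\alpha$ at $v$ with $|\alpha|<D$.}
\end{equation}

\Soft{Intuition}
If $x_\alpha\vb<0$, then repeating a cycle after $\alpha$ lowers the total value of the tokens invoked so far without bound. Later tokens may make up for the loss, but the limit inferior records it first.

\begin{lemma}\label{l:value}
\begin{enumerate}
\item[(1)] There is an accepting path whose partial averages converge to $\mu\in\mathbb{R}\cup\{-\infty\}$.
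\item[(2)] If the anchor is unstable, some accepting path has $\LimAvg$ value $-\infty$.
\item[(3)] If the anchor is stable, then $|\mu|=O(D^2W)$, and every accepting path that visits $o$ infinitely often has $\LimAvg$ value at least $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path from an initial node to $o$, followed by infinitely many blocks, is accepting.

\Par{Proof of (1)}
Choose tours $w_i$ with $F(w_i)/N(w_i)\to\mu$. Let $S_i$ be $N(w_i)$ plus the sum of the absolute values of the tokens of its block. For $i=1,2,\dots$, repeat the block of $w_i$ exactly $iS_{i+1}$ times. The average over the completed blocks is a weighted mean of the ratios, and it tends to $\mu$. The current incomplete block contributes $o(n(t))$ to both $P(t)$ and $n(t)$.

\Par{Proof of (2)}
Let $x_\alpha\vb<0$, and take tails $\gamma_j$ as in Lemma~\ref{l:skeleton}(2). Concatenate the blocks of $\alpha\gamma_{j_1},\alpha\gamma_{j_2},\dots$. Let $t$ be the time at which $\alpha$ ends in the $i$-th block. Given $j_1,\dots,j_{i-1}$, the number $n(t)$ is fixed, and $P(t)$ is a constant plus $j_i\,x_\alpha\vb$. Choose $j_i$ so that $P(t)/n(t)\le-i$.

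\Par{Proof of (3)}
Put $\Phi(\alpha)=f_{\zeta\alpha}+\min_\gamma x_\alpha y_\gamma$, where $\gamma$ ranges over the tails at the end of $\alpha$. Stability gives $x_\alpha y_\gamma\ge x_\alpha y_{\gamma'}$. So the minimum is attained by a tail with $|\gamma|<D$, and hence $\|y_\gamma\|_\infty\le6DW$. If $e$ is an edge and $\gamma$ is such a tail for $\alpha e$, then
\[
\Phi(\alpha e)=f_{\zeta\alpha}+x_\alpha y_{e\gamma}+f_e+u_ey_\gamma\ \ge\ \Phi(\alpha)-7DWn_e .
\]
Thus every tour satisfies $F(w)\ge\Phi(w)-O(D^2W)\ge-7DWn_w-O(D^2W)$. Since $N(w)>n_w$, we get $\mu\ge-O(D^2W)$. The empty tour gives $\mu\le O(D^2W)$.

Now take an accepting path that visits $o$ infinitely often, and let $t_0$ be one of these visits. For $t>t_0$, let $\alpha_t$ be the segment from $t_0$ to $t$. Let $\gamma_t$ be a segment from $t$ to a visit of $o$ by which all tokens alive at time $t$ have terminated. Then $y_{\gamma_t}=c_{\gamma_t}$. For large $t$ we have $M_{\alpha_t}=0$, and $c_{\alpha_t}$ does not depend on $t$. So $x_{\alpha_t}=u_{\alpha_t}$, and $f_{\zeta\alpha_t}-f_{\alpha_t}$ is constant. Therefore, without using stability,
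\begin{equation}\label{e:partial}
P(t)=P(t_0)+f_{\alpha_t}+u_{\alpha_t}c_{\gamma_t}=f_{\zeta\alpha_t}+x_{\alpha_t}y_{\gamma_t}+O(1).
\end{equation}
By stability, replacing $\gamma_t$ with its skeleton does not increase the right-hand side. Skeletons have bounded length, so
\[
P(t)\ge F(\alpha_t\gamma_t')-O(1)\ge\mu N(\alpha_t\gamma_t')-O(1)=\mu\,n(t)-O(1). \qedhere
\]
\end{proof}

\Par{Types of cuts}
For the next three lemmas, assume that the anchor is weakly stable. Fix an integer $\Lambda\ge1$ and put
\[ C=200D^2(W+\Lambda),\qquad T=C^{(k+2)^2}. \]
Let $\lambda$ be real with $|\lambda|\le\Lambda$. By the bounds on summaries, $|F_\lambda(w)|\le C$ whenever $|w|\le2D$, and $|R(\gamma)|\le C$ whenever $|\gamma|\le D$.

For a cut $\alpha\gamma$, put $X=x_\alpha-x_{\alpha'}$ and $Y=y_\gamma-y_{\gamma'}$. Weak stability gives $XY\ge0$. Applying~\eqref{e:cut} to four tours gives the identity
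\begin{equation}\label{e:exchange}
F_\lambda(\alpha\gamma')+F_\lambda(\alpha'\gamma)+XY=F_\lambda(\alpha\gamma)+F_\lambda(\alpha'\gamma').
\end{equation}
We call the cut \emph{tame} if $F_\lambda(\alpha\gamma)\le2C$, $F_\lambda(\alpha\gamma')\ge0$ and $F_\lambda(\alpha'\gamma)\ge0$.

\begin{lemma}\label{l:splice}
Every tame cut $\alpha\gamma$ can be given one of at most $T$ \emph{types}, and a \emph{level} $h\in[-4C,4C]$ with $h+\lambda n_{\zeta\alpha}\in\mathbb{Z}$, so that the following holds. If $w=\alpha_1\gamma_1=\alpha_2\gamma_2$ are tame cuts of the same type with levels $h_1$ and $h_2$, then $\alpha_1\gamma_2$ and $\alpha_2\gamma_1$ are tours, and
\[
F_\lambda(\alpha_1\gamma_2)=F_\lambda(w)+h_1-h_2,\qquad
F_\lambda(\alpha_2\gamma_1)=F_\lambda(w)+h_2-h_1 .
\]
\end{lemma}
\begin{proof}
Consider a tame cut at $v$. The three terms on the left of~\eqref{e:exchange} are non-negative, and the right-hand side is at most $3C$. So each of the three terms is at most $3C$.

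Write $X=\sum_i\va_i$ with $\va_i\in I_v$. The numbers $\va_iY$ are non-negative integers and their sum is $XY$. Hence at most $3C$ of them are non-zero. Define
\[
\bar x=x_{\alpha'}+\sum_{i:\ \va_iY>0}\va_i,\qquad
\bar y=y_{\gamma'},\qquad
E=\operatorname{span}\{\va_i:\va_iY=0\}.
\]
Then $x_\alpha-\bar x$ lies in $E$, and $y_\gamma-\bar y=Y$ is orthogonal to $E$.

The type of the cut is $(v,\bar x,\bar y,E)$. The entries of $\bar x$ lie in $[0,6D+3CD]$, and those of $\bar y$ lie in $[-6DW,6DW]$. The space $E$ is spanned by $k$ vectors from $\{0,\dots,D\}^k$. So the number of types is at most $C\cdot C^{2k}\cdot C^k\cdot C^{k^2}\le T$.

The level of the cut is
\[ h=L(\alpha)+x_\alpha\bar y=F_\lambda(\alpha\gamma')-R(\gamma'). \]
The first expression shows that $h+\lambda n_{\zeta\alpha}$ is an integer. The second shows that $|h|\le4C$.

For two cuts of the same type, $x_{\alpha_1}-x_{\alpha_2}$ lies in $E$, and $y_{\gamma_2}-\bar y$ is orthogonal to $E$. By~\eqref{e:cut},
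\begin{align*}
F_\lambda(\alpha_1\gamma_2)-F_\lambda(\alpha_2\gamma_2)
&=L(\alpha_1)-L(\alpha_2)+(x_{\alpha_1}-x_{\alpha_2})\,y_{\gamma_2}\\
&=L(\alpha_1)-L(\alpha_2)+(x_{\alpha_1}-x_{\alpha_2})\,\bar y\ =\ h_1-h_2 .
\end{align*}
The other equality is symmetric.
\end{proof}

\begin{lemma}\label{l:short}
Let $\lambda=p/m$ with integers $p$ and $m\ge1$, and let $|\lambda|\le\Lambda$. If $\mu<\lambda$, then $F_\lambda(w)<0$ for some tour $w$ of length at most $10CTm$.
\end{lemma}
\begin{proof}
Take a shortest tour $w$ with $F_\lambda(w)<0$. Every cut of $w$ with $|\alpha|,|\gamma|\ge D$ is tame, because $\alpha\gamma'$ and $\alpha'\gamma$ are shorter than $w$. Levels are multiples of $1/m$, so they take at most $8Cm+1$ values. If two of these cuts had the same type and level, Lemma~\ref{l:splice} would give a shorter tour with the same value of $F_\lambda$. Hence $|w|\le2D+T(8Cm+1)\le10CTm$.
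\end{proof}

The infimum $\mu$ need not be attained by a tour, so Lemma~\ref{l:short} does not yet decide whether $\mu\le\lambda$.

\begin{lemma}\label{l:rational}
If $|\mu|\le\Lambda$, then $\mu$ is rational with denominator at most $T$.
\end{lemma}
\begin{proof}
Take $\lambda=\mu$, so that $F_\mu\ge0$ on all tours. For $j\ge1$ let $\psi(j)=\inf\{F_\mu(w):n_w\ge j\}$. We first show that $\psi(j)<2C$ for every $j$.

A tour with at least $2j$ tokens has a cut with at least $j$ tokens on each side. By~\eqref{e:exchange}, $\psi(2j)\ge2\psi(j)-C$. Suppose that $\psi(j)\ge2C$. Then $\psi(2^ij)\ge(2^i+1)C$ for all $i\ge0$, and so $F_\mu(w)\ge Cn_w/(2j)$ whenever $n_w\ge j$. Since $N(w)\le n_w+10D$, the ratio $F_\mu/N$ is at least $C/(4j)$ on all tours with enough tokens. But every tour $w$ has the same ratio as the tours $(w\zeta\zeta)^iw$, which have arbitrarily many tokens. This contradicts $\inf F_\mu/N=0$.

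Now suppose that none of $\mu,2\mu,\dots,T\mu$ is an integer. Let $\eta>0$ be the least distance from one of them to $\mathbb{Z}$. Let $w$ be a tour with $F_\mu(w)\le2C$ and $n_w\ge T$. All its cuts are tame. Choose $T+1$ cuts whose heads contain $0,1,\dots,T$ tokens. Two of them have the same type, and their levels differ by at least $\eta$. One of the two splices in Lemma~\ref{l:splice} therefore lowers $F_\mu$ by at least $\eta$, and it loses at most $T$ tokens.

By the first part, we can start from a tour with $F_\mu\le2C$ and as many tokens as we like. We can thus repeat this step more than $2C/\eta$ times. The result is a tour with $F_\mu<0$, a contradiction.
\end{proof}

\Par{The algorithm}
The input is $\NWA$ and $\lambda=p/m$. Put $\Lambda=\lceil|\lambda|\rceil+1$ and $\lambda'=\lambda+1/(mT)$. The algorithm is non-deterministic.
\begin{enumerate}
\item Guess an anchor $(o,\zeta)$, and store $o$ and the summary of $\zeta$.
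\item Either guess and verify a witness for~\eqref{e:unstable}, and accept,
\item or guess a tour $w$ of length at most $10CT^2m$, and accept if $F_{\lambda'}(w)<0$.
\end{enumerate}

\Soft{Correctness}
There are finitely many anchors, and every accepting path visits the node of some anchor infinitely often. By Lemmas~\ref{l:paths} and~\ref{l:value}, $\val(\NWA)=\infty$ if there is no anchor, and $\val(\NWA)=-\infty$ if some anchor is unstable. Otherwise $\val(\NWA)$ is the least $\mu$ over all anchors. In the last two cases some run attains the value. So the answer is positive iff some anchor is unstable or has $\mu\le\lambda$.

For a weakly stable anchor, $\lambda<\mu<\lambda'$ is impossible, because Lemma~\ref{l:rational} would give $\mu-\lambda\ge1/(mT)$. Hence $\mu\le\lambda$ iff $\mu<\lambda'$. By Lemma~\ref{l:short}, applied to $\lambda'$, this holds iff step~3 can succeed. Every other anchor is unstable, and accepting is then correct in any case.

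\Soft{Space}
Paths are guessed edge by edge, and their summaries are updated by~\eqref{e:comp}. Reachability conditions are checked by guessing connecting paths. We store a constant number of configurations and matrices, and $O(k)$ integers of $O(k^2\log C+\log m)$ bits. The total space is
\begin{equation}\label{e:space}
k^{O(1)}\cdot\log(|\NWA|\,W\Lambda m).
\end{equation}

\Par{Hardness results}
The basic lower bounds are known~\cite{nested,width}. Graph reachability gives $\NL$-hardness. For $\PSPACE$-hardness, take deterministic finite automata $\mathcal{D}_1,\dots,\mathcal{D}_r$ over $\Gamma$. Deciding whether they accept a common word is $\PSPACE$-complete~\cite{Kozen}. Let the master accept $(1\,2\cdots r\,\Gamma^*\#)^\omega$. On the letter $i$ it calls a slave that skips the digits and runs $\mathcal{D}_i$ up to $\#$. All weights and the threshold are $0$, so this reduction covers every entry of Table~\ref{tab}.

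The next bound uses unbounded width to compute squares.

\begin{lemma}\label{l:six}
With weights and threshold in binary, emptiness is $\PSPACE$-hard for deterministic $(\LimAvg;\Sum)$-automata with six slave states.
\end{lemma}
\begin{proof}
A bounded one-counter automaton has $\ell$ states, a bound $K$, and edges labeled by updates in $[-K,K]$, with numbers in binary. The counter must stay in $[0,K]$. It is $\PSPACE$-complete to decide whether such an automaton can move from one given state to another, starting and ending with counter $0$~\cite{FJ}. (Guards and other end values can be simulated by updates.)

For a control path with updates $z_1,\dots,z_r$, put $K_{2j-1}=K$ and $K_{2j}=K+z_j$. The path is such a computation iff there are natural numbers $x_0,\dots,x_{2r}$ with $x_0=x_{2r}=0$ and $x_{i-1}+x_i=K_i$ for all $i$. Here $x_{2j}$ is the counter value and $x_{2j+1}=K-x_{2j}$.

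The master accepts infinite concatenations of words
\[ h_1a_1^{x_1}\,h_2a_2^{x_2}\cdots h_{2r}\,\$ \]
that describe control paths between the two given states. The letters $h_i$ and $a_i$ name the current edge and the parity of $i$, so they determine $K_i$. A two-state slave returns $K_i^2$ on $h_i$ and $-1$ on $\$$. A four-state slave, started on the $j$-th letter of $a_i^{x_i}$, returns
\[ (2-2K_i)+4(x_i-j)-2K_{i+1}+2x_{i+1}. \]
The tokens of $a_i^{x_i}$ sum to $2x_i^2-2x_i(K_i+K_{i+1})+2x_ix_{i+1}$. So the tokens of one such word sum to
\[ \sum_{i=1}^{2r}(x_{i-1}+x_i-K_i)^2-1 . \]

If a computation exists, a shortest one gives a word with sum $-1$ and at most $B=2\ell(K+1)^2+1$ letters. Repeating this word gives a value of at most $-1/B$.

Otherwise every such word has a non-negative sum. Its tokens up to and including $h_i$ sum to
\[ \sum_{l<i}(x_{l-1}+x_l-K_l)^2+(x_{i-1}-K_i)^2+2x_{i-1}x_i\ \ge\ 0 . \]
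The first $j$ tokens of $a_i^{x_i}$ add at least $2j^2-6Kj\ge-5K^2$. So all partial sums are at least $-5K^2$, and every infinite word has value at least $0$. We use the threshold $-1/B$.
\end{proof}

\begin{theorem}\label{th:main}
The emptiness problem for non-deterministic $(\LimAvg;\Sum)$-automata, with no restriction on the width, is
\begin{enumerate}
\item[(a)] $\PSPACE$-complete, whether the numbers are given in unary or in binary;
\item[(b)] $\NL$-complete if the weights and the threshold are in unary and the number of slave states, or the width, is bounded by a constant;
\item[(c)] $\PSPACE$-complete for binary numbers even with six slave states.
\end{enumerate}
Part (a) also holds for $\Sum^+$ and $\Sum^-$. If $\NWA$ has an accepting run, then some run attains $\val(\NWA)$. This value is either $-\infty$ or a rational number with polynomially many bits, and it can be computed in polynomial space.
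\end{theorem}
\begin{proof}
The upper bounds follow from~\eqref{e:space} and Savitch's theorem, since $k\le2s$. The lower bounds and the attainment of $\val(\NWA)$ were shown above.

A finite $\val(\NWA)$ equals $\mu$ for a stable anchor. By Lemma~\ref{l:value}(3), Lemma~\ref{l:rational} applies with $\Lambda=O(D^2W)$. So the numerator and the denominator have polynomially many bits. To compute the value, first test whether an anchor exists and whether an unstable anchor exists. If the value is finite, run the algorithm on all candidate fractions and keep the least one accepted.
\end{proof}

\section{Our Results for the Limit Superior}

We now let the master use $\LimSupAvg$. The graph $G$, the anchors and the ratios $\mu$ are as in Section~\ref{s:results}.

\Par{Non-negative weights}
Every anchor is stable, since all the vectors involved are non-negative. By Lemma~\ref{l:value}(1) and~(3), $\LimAvg$ and $\LimSupAvg$ give the same optimal value, and both attain it. So the algorithm applies unchanged.

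\Par{Non-positive weights}
Here we must also detect the behavior of Example~\ref{ex:overlap}. For an accepting path, let $Z(t)$ be the number of steps after time $t$ in which some token alive at time $t$ collects a negative weight. We show that the optimum is $-\infty$ if $Z(t)\to\infty$ on some path, and that tours determine it otherwise.

An edge $e$ maps the classes $1,\dots,r$ onto an initial segment $1,\dots,\rho_e(r)$ of the target classes, because classes are ordered by age. The function $\rho_e$ is monotone, $\rho_e(r)\le r$, and $\rho_e(0)=0$. We say that $e$ \emph{fixes} $r$ if $\rho_e(r)=r$. In that case it maps each class $i\le r$ to $i$. We say that $e$ \emph{rewards} $r$ if $c_e[i]<0$ for some $i\le r$.

Let the path have edges $e_1e_2\cdots$ and nodes $v_0v_1\cdots$. The \emph{trace} of time $t$ is the sequence given by $r_t=d(v_t)$ and $r_\tau=\rho_{e_\tau}(r_{\tau-1})$ for $\tau>t$. At time $\tau$, the survivors among the tokens alive at time $t$ occupy exactly the first $r_\tau$ classes. So $Z(t)$ counts the $\tau>t$ for which $e_\tau$ rewards $r_{\tau-1}$.

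We define a graph $H$. Its vertices are the pairs $(v,r)$ with $1\le r\le d(v)$. The \emph{pointer} $r$ is a promise that the first $r$ classes will still collect a large reward. There are two kinds of arcs.
\begin{itemize}
\item An \emph{ordinary arc} $(v,r)\to(v',r')$ reads an edge $e$ from $v$ to $v'$ with $r'\le\rho_e(r)$.
\item A \emph{jump} $(v,r)\to(v,r')$ reads nothing. It requires $r'>r$ and a \emph{certificate}. This is a closed walk in $H$ at $(v,r')$ that uses only pointers greater than $r$, reads only edges that fix $r$, and reads an edge that rewards $r$.
\end{itemize}
A certificate uses only jumps from larger pointers. So the jumps are well defined, by descending induction on $r$.

A closed walk of $H$ is \emph{good} if its nodes are reachable in $G$ from an initial node and it reads an edge of each of three kinds: one that enters an accepting node, one that invokes a token, and one with $\rho_e(1)=0$.

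\begin{lemma}\label{l:overlap}
Let all weights be non-positive.
\begin{enumerate}
\item[(1)] If $Z(t)\to\infty$ on some accepting path, then $H$ has a good closed walk.
\item[(2)] If $H$ has a good closed walk, then the partial averages of some accepting path tend to $-\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Proof of (1).}
Let $\Theta$ be the number of vertices of $H$. Choose $t_0$ with $Z(t)\ge k(\Theta+3)$ for all $t\ge t_0$. We claim that for $t_0\le t\le t_1$ some walk of $H$ from $(v_t,d(v_t))$ reads $e_{t+1}\cdots e_{t_1}$.

Fix $t_1$ and use descending induction on $t$. The case $t=t_1$ is trivial. For $t<t_1$, let $\Gamma$ be the walk for $t+1$, and let $(r_\tau)$ be the trace of $t$. If $r_{t_1}\ge1$, the trace itself gives the walk. If $\Gamma$ has a pointer $r\le r_\tau$ at some time $\tau$, follow the trace until time $\tau-1$, take an ordinary arc to $(v_\tau,r)$, and continue along $\Gamma$.

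In the remaining case, all $Z(t)$ rewarded steps occur by time $t_1$, and $\Gamma$ stays strictly above the trace. The trace decreases at most $k$ times. So there is an interval within $[t+1,t_1]$ on which the trace has a constant value $r\ge1$ and more than $\Theta$ edges reward $r$. The walk $\Gamma$ reads two of these edges from the same vertex $(v_\tau,r')$, where $\tau$ is the time of the earlier visit. The part of $\Gamma$ between the two visits is a certificate for the jump $(v_\tau,r)\to(v_\tau,r')$. Follow the trace until time $\tau$, take this jump, and continue along $\Gamma$. This proves the claim.

The path contains infinitely many edges of each of the three kinds. For the third kind, note that class $1$ exists at all times after $t_0$ and that its tokens must terminate. For large $t_1$, the walk from $t_0$ therefore contains $\Theta$ consecutive segments, each reading all three kinds. Two of their $\Theta+1$ endpoints coincide, which gives a good closed walk.

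\Par{Proof of (2)}
Output a path of $G$ from an initial node to the first node of the good walk. Then process infinitely many copies of the good walk, from left to right. For an ordinary arc, output its edge. For a jump that is met when $t$ edges have been output, process $t^2$ copies of its certificate. Each jump is finished after finitely many steps, by descending induction on its pointer.

The resulting path has infinitely many edges of each of the three kinds. An edge with $\rho_e(1)=0$ strictly decreases every positive value of a trace. So all tokens terminate, and the path is accepting.

Consider a time $t$ after the initial part, and its trace $(r_\tau)$. By monotonicity of $\rho_e$, the current pointer is at most $r_\tau$ until the next jump is met. The trace reaches $0$ and pointers are positive, so such a jump exists. Say it is met at time $\tau\ge t$, from a pointer $r\le r_\tau$. Each of the first $r$ classes then contains a token that was alive at time $t$. All edges output for this jump, including those of nested certificates, fix $r$. At least $\tau^2$ of them reward $r$. All weights are non-positive, so $P(t)\le-t^2$, while $n(t)\le t$.
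\end{proof}

\begin{lemma}\label{l:negative}
Let all weights be non-positive.
\begin{enumerate}
\item[(1)] If an anchor is not weakly stable, then $\mu=-\infty$.
\item[(2)] If $H$ has no good closed walk, then every accepting path has $\LimSupAvg$ value at least $\mu$ for some anchor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\va\vb<0$, and take $\alpha_j$ and $\gamma_j$ from Lemma~\ref{l:skeleton}(2). Since no weight is positive, $F(\alpha_j\gamma_j)\le x_{\alpha_j}y_{\gamma_j}\le j^2\,\va\vb$. On the other hand, $N(\alpha_j\gamma_j)=O(j)$.

(2) Take an anchor at a node that the path visits infinitely often. We may assume that $\mu$ is finite. By Lemma~\ref{l:overlap}(1), $Z(t)$ is bounded on an infinite set of times. On this set, the vectors $y_{\gamma_t}$ of~\eqref{e:partial} take finitely many values. So there is one tail $\gamma$ such that, for infinitely many $t$, it starts at $v_t$ and $y_{\gamma_t}=y_\gamma$. For these $t$, equation~\eqref{e:partial} gives $P(t)=F(\alpha_t\gamma)+O(1)\ge\mu\,n(t)-O(1)$.
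\end{proof}

\Par{Mixed signs}
A limit superior lets the partial sums test linear equations, but only up to an error. We rescale a counter machine at every step so that such errors do no harm.

\begin{lemma}\label{l:undec}
From a two-counter machine one can construct a deterministic $(\LimSupAvg;\Sum)$-automaton of width $30$ with the following property. If the machine halts, some word has value $-\infty$. Otherwise every word has value at least $0$.
\end{lemma}
\begin{proof}
An instruction $\tau$ has a source state, a target state and an effect $(\Delta_1(\tau),\Delta_2(\tau))\in\{-1,0,1\}^2$. It may require some counters to be zero afterwards. The machine halts if, along some non-empty control path from the initial to the halting state, the counters start at $0$, stay non-negative and pass all zero tests.

\Soft{Construction}
The master accepts infinite concatenations of \emph{rounds}. A round lists a control path $\tau_1\cdots\tau_m$ in reverse order:
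\[
[\tau_m]\,S_m\ \cdots\ [\tau_1]\,S_1\ \ominus\,\oplus\,S_0,
\qquad S_t=a^{K_t}\,b_1^{X_{t,1}}\,b_2^{X_{t,2}} .
\]
Here $[\tau]$ is the sequence of twelve letters $(\tau,1)\cdots(\tau,12)$. The master checks that the path leads from the initial to the halting state. It also checks that $K_t\ge1$, that $X_{0,1}=X_{0,2}=0$, and that $X_{t,i}=0$ whenever $\tau_t$ tests counter $i$. The ratio $X_{t,i}/K_t$ is meant to be the value of counter $i$. The \emph{errors} of step $t$ are
\[
\varepsilon_{t,0}=K_t-2K_{t-1},\qquad
\varepsilon_{t,i}=X_{t,i}-2X_{t-1,i}-\Delta_i(\tau_t)K_t\quad(i=1,2).
\]
Each error is a linear form in the letter counts of $S_t$ and $S_{t-1}$. So a deterministic slave started in $[\tau_t]$ can compute any fixed multiple of it, and stop on the letter after $S_{t-1}$.

For each of the three errors $\varepsilon$, four consecutive letters of $[\tau_t]$ start tokens with the values $3\varepsilon,-3\varepsilon,-3\varepsilon,3\varepsilon$. The token started on $\ominus$ returns $-K_0$ of the \emph{next} round. The token started on $\oplus$ returns $K_0$ of the current round. All other calls are silent. A position is read by at most $25$ error tokens and $3$ other tokens.

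Let $\kappa_j$ be $K_0$ of round $j$. The partial sum before round $j$ is $\kappa_1-\kappa_j$. The four tokens for an error $\varepsilon$ of this round take it to $\kappa_1-\kappa_j+3\varepsilon$, back, to $\kappa_1-\kappa_j-3\varepsilon$, and back again. After $\ominus$ it is $\kappa_1-\kappa_j-\kappa_{j+1}$, and after $\oplus$ it is $\kappa_1-\kappa_{j+1}$.

\Soft{The machine halts}
Let $c_{t,i}$ be the counter values of a halting computation. In round $j$ use this computation, with $K_t=2^tj^2$ and $X_{t,i}=c_{t,i}K_t$. All errors vanish. The partial sums in round $j$ are at most $1-j^2$, and only $O(j)$ tokens have been invoked. So the value is $-\infty$.

\Soft{The machine does not halt}
We claim that every round has an error with $|\varepsilon|>K_0/3$. Suppose that some round has none. Fix a counter $i$, and put $c_t=\sum_{l\le t}\Delta_i(\tau_l)$ and $z_t=X_{t,i}-c_tK_t$. Then $z_0=0$ and
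\[ z_t=2z_{t-1}-c_{t-1}\varepsilon_{t,0}+\varepsilon_{t,i}. \]
Since $|c_{l-1}|+1\le l$, we obtain
\[
\frac{|z_t|}{2^t}\le\frac{K_0}{3}\sum_{l=1}^t\frac{l}{2^l}<\frac{2K_0}{3},
\qquad
\frac{K_t}{2^t}\ge K_0-\frac{K_0}{3}\sum_{l=1}^t\frac1{2^l}>\frac{2K_0}{3}.
\]
Thus $|X_{t,i}/K_t-c_t|<1$. As $c_t$ is an integer, it follows that $c_t\ge0$, and that $c_t=0$ whenever $X_{t,i}=0$. So the control path is a halting computation, a contradiction.

By the claim, every round contains a partial sum greater than $\kappa_1>0$. Hence every accepted word has value at least $0$.
\end{proof}

\begin{theorem}\label{th:sup}
The emptiness problem is
\begin{enumerate}
\item[(a)] $\PSPACE$-complete for non-deterministic $(\LimSupAvg;\Sum^+)$-automata;
\item[(b)] $\PSPACE$-complete for non-deterministic $(\LimSupAvg;\Sum^-)$-automata;
\item[(c)] undecidable for $(\LimSupAvg;\Sum)$-automata, even deterministic ones of width $30$.
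\end{enumerate}
\end{theorem}
\begin{proof}
The lower bounds in (a) and (b), and the upper bound in (a), were shown above. Part (c) follows from Lemma~\ref{l:undec} with the threshold $-1$, since halting of two-counter machines is undecidable~\cite{Minsky}.

For (b), Lemmas~\ref{l:paths}, \ref{l:value}(1), \ref{l:overlap} and~\ref{l:negative}(2) show that the answer is positive iff $H$ has a good closed walk or some anchor has $\mu\le\lambda$. To test the first condition, guess the walk arc by arc, and verify each jump by recursively guessing a certificate. The recursion has depth at most $k$, and each level stores a constant number of vertices and flags.

To test the second condition, use the algorithm of Section~\ref{s:results}, but allow only witnesses $\va\vb<0$ in step~2. This step is sound by Lemma~\ref{l:negative}(1). For weakly stable anchors, step~3 can succeed iff $\mu\le\lambda$. Both tests run within the bound~\eqref{e:space}.
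\end{proof}

\begin{remark}
Negate all weights in Lemma~\ref{l:undec}. It follows that, for deterministic $(\LimAvg;\Sum)$-automata of constant width, it is undecidable whether every \emph{accepted} word has value at most $0$. The universality problem of~\cite{width} is different: it ranges over all words and gives rejected words the value $\infty$.
\end{remark}

\end{document}
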